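\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,hmargin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\SAGE}{C_{\mathrm{SAGE}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Exact conic formulations for signomials]{The limits of exact conic formulations for non-negative signomials}
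\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Non-negativity of a signomial with one negative term has an exact relative entropy formulation whose size does not depend on the exponents. We study how far exact conic formulations extend beyond this case. For generic real exponents, we show that the cone of non-negative signomials with prescribed signs has a lift over exponential cones, power cones and arbitrary semialgebraic cones if and only if it is the SAGE cone. For typical integer exponents of degree $d$, either the SAGE cone is exact, or every lift over semidefinite, exponential and power cones has size $\Omega(\log d)$.

Moreover, lifts of the latter kind exist for all integer supports if and only if there is one variable or at most one negative term. They already fail to exist for bivariate quartics with two negative terms.
\end{abstract}

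\maketitle

\section{Introduction}

There are two classical situations in which non-negativity of a sparse polynomial on the positive orthant has an exact conic description for every support. In one variable, sums of squares suffice; see Averkov and Scheiderer \cite{AS} for a sparse version. With one negative term, the arithmetic-geometric mean inequality suffices. The second fact underlies the SAGE cone of Chandrasekaran and Shah \cite{CS} and the SONC cone of Iliman and de Wolff \cite{IdW}. It gives a relative entropy program whose size is independent of the exponents, and it also applies to real exponents.

Katth\"an, Naumann and Theobald \cite{KNT} placed both cones in a common framework and asked how they relate to the cone of all non-negative functions with the same support. They are smaller in general, and SONC polynomials are not even dense \cite{Av21}. Supports on which equality holds were studied in \cite{IdW,MCW,KNT,FdW,FFT}. For other supports it is natural to combine relative entropy constraints with semidefinite ones, as in \cite{CGP,DKS,DW}.

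This paper asks whether \emph{any} such combination, with any number of auxiliary variables, describes the non-negative cone exactly. For generic exponents the answer is that this happens only if the SAGE cone was exact to begin with.

\subsection*{Contributions}
1. We show that every lift of a cone of non-negative signomials over o-minimally definable cones gives translation-invariant certificates made of exponential polynomials. The dimension, semialgebraicity and sum of squares structure of the factors are preserved. See Theorem~\ref{thm:invariant}.

2. We derive three applications.

(a) For generic real exponents, we classify the supports which admit a lift over semialgebraic cones of any dimension together with definable cones of dimension at most four. These are exactly the supports on which the SAGE cone is exact (Theorem~\ref{thm:generic}). Thus, adding semidefinite, hyperbolic or even copositive constraints to relative entropy programming makes no further generic support exact.

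(b) For typical integer supports, either the SAGE cone is exact or the semidefinite part of a lift must grow with the degree, however many exponential and power cones are used (Theorem~\ref{thm:degree}).

(c) The two classical situations are the only ones in which a lift over semidefinite, exponential and power cones exists for all integer supports (Theorem~\ref{thm:hilbert}).

\smallskip

The closest earlier work concerns either semidefinite cones alone or small cones alone. Scheiderer \cite{Sch} found the first convex semialgebraic sets without semidefinite lifts. Bodirsky, Kummer and Thom \cite{BKT} proved that a cone of sparse non-negative polynomials has such a lift if and only if a single power substitution turns all its elements into sums of squares. They applied this to the Horn form, which has five negative terms. Theorem~\ref{thm:invariant} is a counterpart of their necessary condition for general cones and real exponents, with a different proof. The neighborliness obstructions of Averkov \cite{Av19} and Saunderson \cite{Sau} require bounded chains of faces in the factors, so they do not apply once semidefinite factors of arbitrary order are allowed.

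\section{Non-negative signomials and their lifts}

This section introduces the cones and lifts under consideration and recalls a sufficient condition for exactness of the SAGE cone.

Let $\cA,\cB\subseteq\R^n$ be disjoint non-empty finite sets. We write $P(\cA,\cB)$ for the cone of all functions
\[
 f(y)=\sum_{\alpha\in\cA}c_\alpha e^{\ip{\alpha}{y}}-\sum_{\beta\in\cB}d_\beta e^{\ip{\beta}{y}},
 \qquad c_\alpha\ge0,\ d_\beta\ge 0,
\]
which are non-negative on $\R^n$. For integer exponents, the substitution $x_i=e^{y_i}$ identifies them with Laurent polynomials that are non-negative on the positive orthant. The SAGE cone of this signed support is
\[
 \SAGE(\cA,\cB)=\sum_{\beta\in\cB}P(\cA,\{\beta\}).
\]

\begin{notation}
We set $(T_ug)(y)=g(y+u)$. The cone $P(\cA,\cB)$ is invariant under all $T_u$. For a space $U$ of functions, $\Sigma U^2$ is the cone of sums of squares of elements of $U$. An \emph{exponential polynomial} is a finite sum $\sum_\gamma p_\gamma(y)e^{\ip{\gamma}{y}}$ with $\gamma\in\R^n$ and real polynomials $p_\gamma$.

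\emph{Definable} means definable with parameters in a fixed o-minimal expansion of the real exponential field. By Wilkie's theorem \cite{Wil}, one may take that field itself. We use the following standard facts \cite{vdD}. Definable families of non-empty sets admit definable choice functions. A definable map on $\R^n$ is continuous at some point. A bounded definable function of one variable has a limit at $+\infty$.
\end{notation}

\begin{definition}
A cone $P$ has a \emph{lift} over closed convex cones $K_1,\dots,K_m$ if
\[
 P=\pi\big((K_1\times\dots\times K_m)\cap L\big)
\]
for an affine subspace $L$ and a linear map $\pi$. A closed convex cone is \emph{small} if it is definable and has dimension at most four. A lift is \emph{hybrid} if every factor is small or is a cone of positive semidefinite matrices. Its \emph{semidefinite size} is the sum of the dimensions of the factors which are not small.
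\end{definition}

\begin{remark}\label{rem:lifts}
(1) The half-line, the exponential cone and the three-dimensional power cones with real exponents are small. Hence hybrid lifts cover all combinations of linear, second-order, semidefinite, geometric and relative entropy constraints.

(2) By \cite{CS}, $\SAGE(\cA,\cB)$ has a lift over $O(|\cA||\cB|)$ exponential cones. For integer exponents it also has a second-order cone lift \cite{Av19}.

(3) The cone $P(\cA,\cB)$ is cut out of the cone of all non-negative signomials on $\cA\cup\cB$ by linear inequalities. Our negative results therefore hold for that cone too.
\end{remark}

If $\beta\notin\conv\cA$, then $d_\beta=0$ throughout $P(\cA,\cB)$. Except in Section~\ref{sec:quartics}, we assume that $\cA$ affinely spans $\R^n$ and that $\cB\subseteq\conv\cA$. The following terminology is adapted from Feliu, Ferrer and Telek \cite{FFT}.

\begin{definition}
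The support $(\cA,\cB)$ is \emph{separable} if some $n$-simplex with vertices in $\cA$ contains some, but not all, points of $\cB$.
\end{definition}

The next statement is known; see \cite{FFT} and compare \cite{FdW}. For completeness we give a proof, which follows the dual argument for simplices in \cite{KNT}.

\begin{proposition}\label{prop:nonsep}
If $(\cA,\cB)$ is not separable, then $P(\cA,\cB)=\SAGE(\cA,\cB)$.
\end{proposition}

\begin{proof}
The SAGE cone is closed, as a finite sum of closed cones in an orthant. Let the functional $\sum v_\alpha c_\alpha-\sum w_\beta d_\beta$ be non-negative on it. We show that it is non-negative at every $f\in P(\cA,\cB)$. We have $v\ge0$, and by increasing $v$ slightly we may assume $v>0$.

Whenever $\beta=\sum\lambda_\alpha\alpha$ is a convex combination, the function
\[
 \Big(\prod_\alpha v_\alpha^{\lambda_\alpha}\Big)\sum_\alpha\frac{\lambda_\alpha}{v_\alpha}e^{\ip{\alpha}{y}}-e^{\ip{\beta}{y}}
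\]
is non-negative. Hence $w_\beta\le\prod v_\alpha^{\lambda_\alpha}$.

The lower convex hull of the points $(\alpha,\ln v_\alpha)$ provides an affine function $\ell=\ip{\cdot}{y_0}+\kappa$ with $\ell(\alpha)\le\ln v_\alpha$ on $\cA$, and with equality at the vertices of an $n$-simplex containing a point of $\cB$. This simplex contains all of $\cB$, so $w_\beta\le e^{\ell(\beta)}$ for all $\beta$. The value of the functional at $f$ is thus at least $e^\kappa f(y_0)\ge0$.
\end{proof}

\section{Invariant certificates}

A lift of $P(\cA,\cB)$ need not respect translations. We show here that the certificates it provides can nevertheless be made invariant.

\begin{theorem}\label{thm:invariant}
Suppose that $P(\cA,\cB)$ has a lift over definable cones $K_1,\dots,K_m$. Then there are translation-invariant convex cones $C_1,\dots,C_m$ of non-negative exponential polynomials such that
\begin{equation}\label{eq:cover}
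 P(\cA,\cB)\subseteq C_1+\dots+C_m
\end{equation}
and the following hold for every $j$.
\begin{enumerate}
\item $\dim\spann C_j\le\dim K_j$.
\item If $K_j$ is semialgebraic, then $C_j$ is a semialgebraic subset of its span.
\item If $K_j$ is a positive semidefinite cone, then $C_j\subseteq\Sigma U_j^2$ for a translation-invariant space $U_j$ of exponential polynomials with $\dim U_j\le\dim K_j$.
\end{enumerate}
\end{theorem}

We need two lemmas. Set $\omega(y)=\sum_{\alpha\in\cA}e^{\ip{\alpha}{y}}$ and $\|g\|=\sup_y|g(y)|/\omega(y)$. Every $T_u$ is bounded for this norm, and every element of $P(\cA,\cB)$ has finite norm. A \emph{certificate cone} is a convex cone of non-negative definable functions of finite norm which is a definable subset of a finite-dimensional space of functions.

For a certificate cone $C$ and $u\in\R^n$, let $C^u$ be the set of pointwise limits, as $s\to\infty$, of norm-bounded definable families $g_s\in T_{su}C$.

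\begin{lemma}\label{lem:limit}
The set $C^u$ is a certificate cone with $\dim\spann C^u\le\dim\spann C$. It is invariant under $T_{\tau u}$ for all $\tau\in\R$, and under every translation that preserves $C$. If $C$ is semialgebraic, then so is $C^u$.
\end{lemma}

\begin{proof}
Clearly $C^u$ is a convex cone of non-negative functions. If $g=\lim g_s$, then $T_{\tau u}g=\lim T_{\tau u}g_{s-\tau}$, and $T_{\tau u}g_{s-\tau}\in T_{su}C$. If $T_{u'}$ preserves $C$, then $T_{u'}g=\lim T_{u'}g_s$. This proves the invariance.

Let $W=\spann C$ and $k=\dim W$. Choose, definably in $s$, an Auerbach basis $b_{1,s},\dots,b_{k,s}$ of $T_{su}W$, so that
\[
 \max_i|\lambda_i|\le\Big\|\sum_i\lambda_ib_{i,s}\Big\|\le\sum_i|\lambda_i|\qquad(\lambda\in\R^k).
\]
The pointwise limits $b_i=\lim b_{i,s}$ exist, are definable and have norm at most one. Let $Q_s\subseteq\R^k$ be the cone of coordinate vectors of $T_{su}C$, and consider the definable set
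\[
 Q=\{\lambda\in\R^k:\dist(\lambda,Q_s)\to0\}.
\]
The coordinates of a norm-bounded definable family are bounded, so they converge to a point of $Q$. Conversely, every point of $Q$ is the limit of a definable family $\lambda_s\in Q_s$. Hence $C^u=\{\sum\lambda_ib_i:\lambda\in Q\}$. This is a certificate cone of dimension at most $k$.

The functions $\dist(\cdot,Q_s)$ converge pointwise by definability, and locally uniformly because they are $1$-Lipschitz. Since the $Q_s$ are cones, the intersections of their closures with the closed unit ball converge in the Hausdorff metric to the intersection of $Q$ with that ball. If $C$ is semialgebraic, then all these sets belong to one semialgebraic family, parametrized by $\GL_k(\R)$. A Hausdorff limit of compact members of a bounded semialgebraic family is semialgebraic \cite{LS}. Hence $Q$ and $C^u$ are semialgebraic.
\end{proof}

The second lemma is the definable form of a classical fact \cite{AK}.

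\begin{lemma}\label{lem:exppoly}
Let $W$ be a finite-dimensional translation-invariant space of definable functions on $\R^n$. Then $W=\bigoplus_\gamma W_\gamma$ with $\gamma\in\R^n$ and $W_\gamma\subseteq e^{\ip{\gamma}{y}}\R[y]$. In particular, at most $\dim W$ exponents occur in $W$.
\end{lemma}

\begin{proof}
The homomorphism $\rho(u)=T_u|_W$ is definable. It is therefore continuous at one point, and hence everywhere. Thus $\rho(u)=\exp(\sum u_iM_i)$ with commuting operators $M_i$. A non-real eigenvalue of some $M_i$ would make a function $e^{at}\sin bt$ with $b\neq0$ definable, which is impossible. Decompose $W$ into joint generalized eigenspaces and use $g(y)=(\rho(y)g)(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
The first step is the factorization argument of Gouveia, Parrilo and Thomas \cite{GPT}. Let $K=\prod K_j$, and let $F=\prod F_j$ be the smallest face of $K$ containing $K\cap L$. Then $L$ meets the relative interior of $F$. For every $y$, the functional $z\mapsto\pi(z)(y)$ has minimum zero on $F\cap L$. By strong conic duality there are $A_j(y)\in F_j^*$, the dual being taken in $\spann F_j$, such that
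\[
 \pi(z)(y)=\sum_j\ip{A_j(y)}{z_j}\qquad(z\in F\cap L).
\]
We choose the $A_j$ definably. Let $C_j$ consist of those functions $\ip{A_j(\cdot)}{z_j}$ with $z_j\in F_j$ which have finite norm. Non-negative summands of $f$ are bounded by $f$, so \eqref{eq:cover} holds. The $C_j$ are certificate cones satisfying (1) and (2).

If $K_j$ is a positive semidefinite cone, then $F_j$ is isomorphic to one. In this case $\ip{A_j(y)}{z_j}$ is the sum of the squares of the entries of $z_j^{1/2}A_j(y)^{1/2}$. Hence $C_j\subseteq\Sigma U_j^2$, where $U_j$ is spanned by the entries of the symmetric matrix $A_j(\cdot)^{1/2}$.

Now fix $u\in\R^n$ and replace each $C_j$ by $C_j^u$. By Lemma~\ref{lem:limit}, this preserves (1) and (2). It also preserves \eqref{eq:cover}. Indeed, given $f\in P(\cA,\cB)$, decompose $T_{-su}f$ definably in $s$ and translate back. This gives $f=\sum_jg_{j,s}$ with $g_{j,s}\in T_{su}C_j$ and $0\le g_{j,s}\le f$. Now let $s\to\infty$.

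If $C_j\subseteq\Sigma U_j^2$, let $U_j^u$ be the space of finite pointwise limits of definable families $h_s\in T_{su}U_j$. A definable family in $T_{su}C_j$ is definably a sum of $\dim U_j$ squares from $T_{su}U_j$. If the family is norm-bounded, then the functions being squared are pointwise bounded, so they converge. Hence $C_j^u\subseteq\Sigma(U_j^u)^2$. Linear independence of limits is witnessed by evaluation at finitely many points, and so it passes to the approximating functions. Hence $\dim U_j^u\le\dim U_j$. The invariance statements of Lemma~\ref{lem:limit} hold for $U_j^u$ with the same proof.

Carry out this replacement successively for the $n$ unit vectors. The resulting cones and spaces are invariant under all translations, and Lemma~\ref{lem:exppoly} finishes the proof.
\end{proof}

Invariance restricts small cones and semialgebraic cones in different ways.

\begin{lemma}\label{lem:line}
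Let $W$ be a translation-invariant space of exponential polynomials with $\dim W\le2k$. If a non-negative $g\in W$ has $k$ distinct zeros on a line, then it vanishes on that line.
\end{lemma}

\begin{proof}
The restriction of $g$ to the line satisfies a linear differential equation of order $\dim W$ with constant coefficients and real characteristic roots. By Rolle's theorem, a non-zero solution has fewer than $\dim W$ zeros, counted with multiplicity. Every zero of $g$ is at least double.
\end{proof}

For a $\Q$-linear map $\psi:\R^n\to\R$, not necessarily continuous, define
\[
 S_\psi\Big(\sum_\gamma p_\gamma e^{\ip{\gamma}{y}}\Big)=\sum_\gamma e^{\psi(\gamma)}p_\gamma e^{\ip{\gamma}{y}}.
\]

\begin{lemma}\label{lem:twist}
Let $C$ be a finite-dimensional, semialgebraic, translation-invariant cone of exponential polynomials. Then $S_\psi C=C$ for every $\Q$-linear $\psi$.
\end{lemma}

\begin{proof}
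Let $W=\spann C=\bigoplus W_\gamma$. The stabilizer $G\subseteq\GL(W)$ of $C$ is semialgebraic. It has the same dimension as its real Zariski closure $H$, so it is an open subgroup of $H$.

An algebraic group contains the semisimple parts of its elements \cite[\S4]{Bor}. Hence $H$ contains, for every $u$, the operator acting on each $W_\gamma$ by the scalar $e^{\ip{\gamma}{u}}$. The elements of $H$ acting by scalars $t_\gamma$ on the $W_\gamma$ form an algebraic subgroup of a torus. Such a subgroup is defined by equations $\prod t_\gamma^{m_\gamma}=1$ with $m_\gamma\in\Z$ \cite[\S8]{Bor}. Each of these equations satisfies $\sum m_\gamma\gamma=0$, and so $\sum m_\gamma\psi(\gamma)=0$.

Thus $\tau\mapsto S_{\tau\psi}|_W$ is a path in $H$ through the identity. It stays in $G$, because an open subgroup is also closed.
\end{proof}

\section{Applications of the invariant certificates}

\subsection{Separable supports force arithmetic relations}

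We first construct signomials with two distant zeros. On the line through these zeros, small cones contribute nothing to a certificate. The remaining factors then force a rational relation among the exponents.

A \emph{wall} is an affine hyperplane spanned by points of $\cA$. Let $\Q(\cA)$ be the field generated by the coordinates of the points of $\cA$.

For an $n$-simplex $\sigma$ with vertices in $\cA$, let $h_\sigma:\cA\to\{0,1\}$ vanish exactly on these vertices. The heights $h_\sigma$ induce a regular subdivision of $\conv\cA$ in which $\sigma$ is a cell. On every other $n$-dimensional cell, the lower hull is the graph of a non-constant affine function. Let $V(\cA)$ be the finite set of gradients of these functions, for all $\sigma$. Then $V(\cA)\subseteq\Q(\cA)^n\setminus\{0\}$.

\begin{lemma}\label{lem:twozeros}
Let $(\cA,\cB)$ be separable, with no point of $\cB$ on a wall. Then there are $\beta\in\cB$ and $v\in V(\cA)$ with the following property. For all large $M$, some $f_M\in P(\cA,\cB)$ with $d_\beta>0$ has two zeros $y_M,y_M'$ such that
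\[
 v_M:=(y_M'-y_M)/M\longrightarrow v\qquad(M\to\infty).
\]
\end{lemma}

\begin{proof}
We use a patchworking construction in the style of Viro. Choose a simplex $\sigma$ and points $\beta\in\cB\cap\sigma$, $\beta'\in\cB\setminus\sigma$. Then $\beta$ is interior to $\sigma$, and $\beta'$ is interior to another cell of the subdivision induced by $h_\sigma$. Let $\ell=\ip{\cdot}{v}+\kappa$ be the affine function of that cell. We have $\ell\le h_\sigma$ on $\cA$, with equality on a set $\cA'$ whose convex hull is the cell. Put $a=|\cA|$ and
\[
 p(y)=\sum_{\alpha\in\cA}e^{\ip{\alpha}{y}-Mh_\sigma(\alpha)},\qquad
 \varphi(y)=\frac{e^{\ip{\beta}{y}}}{p(y)},\qquad
 \varphi'(y)=\frac{e^{\ip{\beta'}{y}-M\ell(\beta')}}{p(y)}.
\]
Then $\varphi(0)\ge1/a$ and $\varphi'(Mv)\ge1/a$. Moreover,
\[
 \varphi(\xi)\le\frac{e^{\ip{\beta}{\xi}}}{\sum_{h_\sigma(\alpha)=0}e^{\ip{\alpha}{\xi}}},\qquad
 \varphi'(Mv+\xi)\le\frac{e^{\ip{\beta'}{\xi}}}{\sum_{\alpha\in\cA'}e^{\ip{\alpha}{\xi}}}.
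\]
Both bounds are independent of $M$ and tend to zero as $|\xi|\to\infty$. Choose $r$ such that they are less than $1/(2a)$ for $|\xi|\ge r$. For large $M$, the closed balls $B,B'$ of radius $r$ around $0$ and $Mv$ are disjoint.

Let $\mu(t)$ and $\mu'(t)$ be the maxima of $\Phi_t=t\varphi+(1-t)\varphi'$ on $B$ and $B'$. We have $\mu(1)>\mu'(1)$ and $\mu(0)<\mu'(0)$, so $\mu(t)=\mu'(t)$ for some $t\in(0,1)$. This common value is at least $\max(t,1-t)/a\ge1/(2a)$. It is therefore the global maximum of $\Phi_t$. Hence $f_M=p\cdot(\mu(t)-\Phi_t)$ lies in $P(\cA,\cB)$ and has a zero in each ball.
\end{proof}

\begin{proposition}\label{prop:relation}
Let $\beta$ and $v$ be as in Lemma~\ref{lem:twozeros}.
\begin{enumerate}
\item If $P(\cA,\cB)$ has a lift over small and semialgebraic cones, then there are rational $\lambda_\alpha\ge0$ with $\sum\lambda_\alpha=1$ and
\begin{equation}\label{eq:relation}
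 \ip{\beta}{v}=\sum_{\alpha\in\cA}\lambda_\alpha\ip{\alpha}{v}.
\end{equation}
\item If it has a hybrid lift of semidefinite size $N$, then the $\lambda_\alpha$ can be chosen with a common denominator at most $2\cdot3^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $f_M=\sum g_j$ with $g_j\in C_j$ as in Theorem~\ref{thm:invariant}. Each $g_j$ vanishes at $y_M$ and $y_M'$. By Lemma~\ref{lem:line}, the summands from small factors vanish on the line $y_M+\R v_M$.

(1) Suppose there is no such relation. Farkas' lemma over $\Q$ gives a $\Q$-linear map $\chi:\R\to\R$ such that $\psi(\gamma)=\chi(\ip{\gamma}{v})$ satisfies $\psi(\beta)>\psi(\alpha)$ for all $\alpha\in\cA$. Only finitely many exponents occur in the $C_j$. We can therefore fix $M$ so large that, for any two of them, $\ip{\gamma}{v_M}=\ip{\gamma'}{v_M}$ implies $\ip{\gamma}{v}=\ip{\gamma'}{v}$.

Let $g_j=\sum p_\gamma e^{\ip{\gamma}{y}}$ come from a small factor. The functions $e^{bt}$, $b\in\R$, are linearly independent over $\R[t]$. Since $g_j(y_M+tv_M)=0$ for all $t$, it follows that
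\[
 \sum_{\ip{\gamma}{v_M}=b}p_\gamma(y_M)e^{\ip{\gamma}{y_M}}=0\qquad(b\in\R).
\]
The map $\psi$ is constant on each of these groups of exponents. Hence $(S_{\tau\psi}g_j)(y_M)=0$ for all $\tau$. For the other factors, $S_{\tau\psi}g_j$ is non-negative by Lemma~\ref{lem:twist}. Thus $(S_{\tau\psi}f_M)(y_M)\ge0$ for all $\tau$. But as $\tau\to\infty$, the negative term with exponent $\beta$ outgrows all positive terms, a contradiction.

(2) We use Reznick's idea of mediated sets \cite{Rez}. By Theorem~\ref{thm:invariant}(3) and Lemma~\ref{lem:exppoly},
\[
 f_M(y_M+tv_M)=\sum_i\Big(\sum_{s\in S}p_{i,s}(t)e^{st/2}\Big)^2
\]
with real polynomials $p_{i,s}$ and a set $S\subseteq\R$ with $|S|\le N$. We may assume $\sum_ip_{i,s}^2\neq0$ for every $s\in S$. Let $E=\{\ip{\alpha}{v_M}:\alpha\in\cA\}$. For $s\in S\setminus E$, the coefficient of $e^{st}$ on the left is a non-positive constant. Hence $s$ is the midpoint of two distinct elements of $S$. Fix such a pair for each $s$.

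Consider the random walk which moves from $s$ to either member of its pair with probability $1/2$, and stops in $E$. It stops almost surely, since repeated steps to the larger member lead into $E$. Each step preserves the expectation. So every $s\in S$ is the convex combination of $E$ given by its absorption probabilities.

These probabilities solve a non-singular integer linear system with at most $N$ rows. Each row of its matrix has one entry $2$, at most two entries $-1$, and zeros elsewhere. By Hadamard's inequality, they have a common denominator at most $6^{N/2}\le3^N$.

Either $\ip{\beta}{v_M}$ lies in $E$, or it occurs as an exponent on the left and is therefore the average of two elements of $S$. This proves \eqref{eq:relation} with $v_M$ in place of $v$, and with denominator at most $2\cdot3^N$. There are only finitely many such vectors $\lambda$, so one of them occurs along a sequence $M\to\infty$. Passing to the limit proves the claim.
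\end{proof}

\subsection{Generic exponents}

We call $\cB$ \emph{generic} if none of its points lies on an affine hyperplane defined over $\Q(\cA)$. This excludes countably many hyperplanes and places no condition on $\cA$.

\begin{theorem}\label{thm:generic}
For generic $\cB$, the following are equivalent.
\begin{enumerate}
\item $(\cA,\cB)$ is not separable.
\item $P(\cA,\cB)=\SAGE(\cA,\cB)$.
\item $P(\cA,\cB)$ has a lift over exponential cones.
\item $P(\cA,\cB)$ has a lift over small cones and semialgebraic cones of arbitrary dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:nonsep} and Remark~\ref{rem:lifts} give (1) $\Rightarrow$ (2) $\Rightarrow$ (3) $\Rightarrow$ (4). Suppose that (4) holds and that the support is separable. Walls are defined over $\Q(\cA)$, so Proposition~\ref{prop:relation}(1) applies. But \eqref{eq:relation} places $\beta$ on a hyperplane defined over $\Q(\cA)$, contradicting genericity.
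\end{proof}

\begin{example}
(1) Let $\cA$ be the vertex set of a square, and let $\cB$ be generic. The diagonals cut the square into four triangles. If $\cB$ lies in one of them, then the SAGE cone is exact. Otherwise no finite combination of semidefinite, hyperbolic, copositive and relative entropy constraints describes $P(\cA,\cB)$.

(2) The support $\cA=\{0,2,4\}$, $\cB=\{\sqrt2,\pi\}$ is generic and separable, and $P(\cA,\cB)$ is itself a definable cone of dimension five. Thus the theorem fails if small cones are allowed to have dimension five.
\end{example}

Enlarging the list of basic cones by finitely many others cannot cover all supports either.

\begin{proposition}
Let $\alpha_0<\beta_1<\alpha_1<\dots<\beta_k<\alpha_k$ be real numbers, linearly independent over $\Q$. Then $P(\{\alpha_i\},\{\beta_i\})$ has no lift over semialgebraic cones and definable cones of dimension at most $2k$.
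\end{proposition}

\begin{proof}
There is a non-zero signomial $f$ with these $2k+1$ exponents and with double zeros at $1,\dots,k$. By Descartes' rule of signs, these are all its zeros, counted with multiplicity, and its coefficients are non-zero and alternate in sign. So we may assume that $f$ lies in the cone.

Given such a lift, decompose $f$ by Theorem~\ref{thm:invariant}. The summands from factors of dimension at most $2k$ are zero by Lemma~\ref{lem:line}. By Lemma~\ref{lem:twist}, $S_\psi f$ is then non-negative for every $\Q$-linear $\psi$. This fails if $\psi(\beta_1)$ is large and $\psi$ vanishes on the other exponents.
\end{proof}

\subsection{Dependence on the degree}

For integer exponents, the main attraction of the SAGE cone is that its formulation does not grow with the degree. Typically, no exact hybrid formulation has this property unless the SAGE cone is exact.

\begin{theorem}\label{thm:degree}
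Fix $q\ge2$ and a finite set $\cA_0\subseteq\Z^n$ which affinely spans $\R^n$. For a positive integer $d$, let $\cA=d\cA_0$, and let $\cB$ consist of $q$ lattice points of $\conv\cA$, chosen independently and uniformly. With probability $1-O(d^{-1/2})$, the sets $\cA$ and $\cB$ are disjoint and one of the following holds.
\begin{enumerate}
\item The support is not separable, and $P(\cA,\cB)=\SAGE(\cA,\cB)$.
\item The support is separable, and every hybrid lift of $P(\cA,\cB)$ has semidefinite size greater than $(\log_3d)/(2|\cA_0|)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $a=|\cA_0|$ and $N=(\log_3d)/(2a)$. There are $O(3^{aN})=O(d^{1/2})$ probability vectors $\lambda\in\Q^\cA$ with a common denominator at most $2\cdot3^N$. The number of walls and the size of $V(\cA)$ do not depend on $d$. So the walls and the equations \eqref{eq:relation} define $O(d^{1/2})$ hyperplanes, none of which depends on $\cB$.

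Each hyperplane contains $O(d^{n-1})$ of the $\Theta(d^n)$ lattice points of $\conv\cA$. With probability $1-O(d^{-1/2})$, the set $\cB$ avoids all these hyperplanes, and in particular it avoids $\cA$. Propositions~\ref{prop:nonsep} and~\ref{prop:relation}(2) then give the claim.
\end{proof}

If $|\cA_0|\ge n+2$, then some $n$-simplex with vertices in $\cA_0$ is a proper subset of $\conv\cA_0$. In this case the probability of (2) stays bounded away from zero as $d\to\infty$.

\subsection{Two negative terms in two variables}\label{sec:quartics}

Finally, we allow lifts of any size and ask when they exist for all integer supports.

\begin{theorem}\label{thm:hilbert}
For a non-empty finite set $\cB\subseteq\Z^n$, the following are equivalent.
\begin{enumerate}
\item $n=1$ or $|\cB|=1$.
\item $P(\cA,\cB)$ has a semidefinite lift for every non-empty finite $\cA\subseteq\Z^n\setminus\cB$.
\item $P(\cA,\cB)$ has a hybrid lift for every non-empty finite $\cA\subseteq\Z^n\setminus\cB$.
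\end{enumerate}
\end{theorem}

The essential case is that of bivariate quartics. Let
\[
 \cB_4=\{(3,0),(3,1)\},\qquad
 \cA_4=\{(i,j)\in\Z_{\ge0}^2:i+j\le4\}\setminus\cB_4.
\]

\begin{proposition}\label{prop:quartic}
The cone $P(\cA_4,\cB_4)$ has no hybrid lift.
\end{proposition}

Although non-negativity is only required on the quadrant, invariant certificates can be continued analytically beyond it. We will find the contradiction at a point outside the quadrant.

\begin{proof}
Write $x=e^{y_1}$, $z=e^{y_2}$, $w=1+z$ and $u=x-w$. Set $\delta=1/50$ and
\[
 f_\eta=10\big((x+\delta)u+\eta\big)^2-5xu^3+u^4\qquad(\eta\ge0).
\]

\emph{Step 1: $f_\eta\in P(\cA_4,\cB_4)$ for small $\eta$.} Expanding gives
\begin{align*}
 f_0&=(x-w)^2\,(6x^2+3xw+w^2+20\delta x+10\delta^2)\\
 &=6x^4-9x^3w+x^2w^2+xw^3+w^4+(20\delta x+10\delta^2)(x-w)^2.
\end{align*}
The first line shows that $f_0\ge0$ on the quadrant. If $u\ge0$, then $f_\eta\ge f_0$. If $u\le0$, then all three summands of $f_\eta$ are non-negative. So $f_\eta\ge0$ on the quadrant.

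In the second line, the negative parts of the last product are $-40\delta x^2w$ and $-20\delta^2xw$. As polynomials in $x,z$, they are strictly dominated coefficientwise by $x^2w^2$ and $xw^3$. Hence $f_0$ has negative coefficients at $x^3$ and $x^3z$, and positive coefficients at the other thirteen monomials of degree at most four. These signs persist for small $\eta$.

Now suppose that a hybrid lift exists. By Theorem~\ref{thm:invariant},
\begin{equation}\label{eq:decomp}
 f_\eta=\sum_{i=1}^N h_{i,\eta}^2+\sum_jg_{j,\eta}.
\end{equation}
Here the $h_{i,\eta}$ lie in a fixed space $U$ of exponential polynomials with $\dim U=N$. Each $g_{j,\eta}$ is non-negative and lies in a fixed translation-invariant space $W_j$ of dimension at most four. The $h_{i,\eta}$ are pointwise bounded as $\eta\to0$, so they are bounded in $U$.

Let $\Gamma_\eta$ be the arc in the quadrant given by $2\le x\le3$ and $u=-\eta/(x+\delta)$. On $\Gamma_\eta$ we have $f_\eta=O(\eta^3)$, and so every summand in \eqref{eq:decomp} is $O(\eta^3)$ there.

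\emph{Step 2: $g_{j,\eta}=O(\eta^3)$ in $W_j$.} Otherwise, normalize $g_{j,\eta}$ and pass to a limit along a suitable sequence $\eta\to0$. This gives a non-zero, non-negative $g\in W_j$ which vanishes on $\Gamma_0$. By Lemma~\ref{lem:line}, the zero set of $g$ in the $(y_1,y_2)$-plane contains the line through any two of its points. It is therefore an affine subspace. But $\Gamma_0$ is an arc of the curve $e^{y_1}=1+e^{y_2}$ and lies on no line. Hence $g=0$, a contradiction.

\emph{Step 3: analytic continuation.} Use the coordinates $(x,u)$, so that $y_1=\ln x$ and $y_2=\ln(x-1-u)$. For $x>1$, an exponential polynomial $h$ has a Taylor expansion
\[
 h=\sum_{k\ge0}h^{[k]}(x)\,u^k.
\]
Each $h^{[k]}$ depends linearly on $h$. It is a polynomial in $\ln x$, $\ln(x-1)$ and real powers of $x$ and $x-1$. It therefore extends holomorphically to the simply connected domain $\Omega\subseteq\mathbb C$ obtained by removing the closed downward vertical rays from $0$ and from $1$. Note that $-\delta\in\Omega$.

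Let $h=h_{i,\eta}$. Since $h=O(\eta^{3/2})$ on $\Gamma_\eta$ and $h$ is bounded in $U$, Taylor's formula gives
\[
 (x+\delta)\,h^{[0]}(x)-\eta\,h^{[1]}(x)=O(\eta^{3/2}),
 \qquad\text{and hence}\qquad h^{[0]}(x)=O(\eta),
\]
uniformly on $[2,3]$. Both left-hand sides lie in a fixed finite-dimensional space of holomorphic functions on $\Omega$. The supremum over $[2,3]$ is a norm on that space, so both estimates also hold at $x=-\delta$. Thus
\begin{equation}\label{eq:small}
 h_{i,\eta}^{[0]}(-\delta)=O(\eta),\qquad h_{i,\eta}^{[1]}(-\delta)=O(\eta^{1/2}).
\end{equation}

Comparing the coefficients of $u^3$ in \eqref{eq:decomp} gives
\[
 -5x=2\sum_i\Big(h_{i,\eta}^{[0]}h_{i,\eta}^{[3]}+h_{i,\eta}^{[1]}h_{i,\eta}^{[2]}\Big)+\sum_jg_{j,\eta}^{[3]}
\]
for $x>1$, and hence on $\Omega$. At $x=-\delta$, the left-hand side is $5\delta$. The values $h_{i,\eta}^{[2]}(-\delta)$ and $h_{i,\eta}^{[3]}(-\delta)$ are bounded. By \eqref{eq:small} and Step~2, the right-hand side therefore tends to zero as $\eta\to0$. This is a contradiction.
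\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
(1) $\Rightarrow$ (2): If $|\cB|=1$, use Remark~\ref{rem:lifts}(2). If $n=1$, multiply by a monomial to obtain polynomials. A polynomial that is non-negative on the half-line has the form $s_0+xs_1$ with sums of squares $s_0,s_1$ of at most the same degree.

(2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1): Suppose that $n\ge2$ and that $\beta,\beta'\in\cB$ are distinct. Choose $\gamma\in\Z^n$ linearly independent of $\beta'-\beta$, and set
\[
 \iota(i,j)=\beta+(i-3)\gamma+j(\beta'-\beta).
\]
Then $\iota(\cB_4)=\{\beta,\beta'\}$. No point of $\cA_4$ has first coordinate $3$, so $\cA=\iota(\cA_4)$ is disjoint from $\cB$ if $\gamma$ is long enough. In $P(\cA,\cB)$, set the coefficients at $\cB\setminus\{\beta,\beta'\}$ to zero. Since $\iota$ is an injective affine map, this linear section is isomorphic to $P(\cA_4,\cB_4)$. By Proposition~\ref{prop:quartic}, $P(\cA,\cB)$ has no hybrid lift.
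\end{proof}

\section{Outlook and open problems}

For generic exponents, the SAGE cone accounts for every exact formulation by semialgebraic and relative entropy constraints. For integer exponents, hybrid formulations cannot be guaranteed beyond one variable or one negative term. These results concern exact formulations. They do not rule out convergent hierarchies, or certificates with multipliers that depend on the input.

We have not classified the individual integer supports which admit a hybrid lift. The support in Proposition~\ref{prop:quartic} has fifteen points and carries a polynomial with a curve of zeros. We do not know the smallest possible number of points. We also do not know whether typical integer supports with two negative terms have lifts that match the lower bound in Theorem~\ref{thm:degree}.

Finally, our obstructions do not cover families of non-semialgebraic cones of unbounded dimension, such as the quantum relative entropy cones. Theorem~\ref{thm:invariant} does apply to lifts over these cones, and it may help to determine their expressive power.

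\end{document}
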